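\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lm}{Lemma}[section]
\newtheorem{pr}[lm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[lm]{Remark}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hG}{\widehat{\Gamma}}
\DeclareMathOperator{\car}{car}

\begin{document}

\title{Lefschetz inequalities for non-projective toric maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the relative Hard Lefschetz theorem, the multiplicities in the Decomposition Theorem for a projective toric fibration form unimodal sequences. We show that for fibrations between simplicial toric varieties, each of the resulting inequalities holds without projectivity once the dimension is large enough. In particular, for every $k$, the local $h$-vector of any geometric triangulation of a simplex of sufficiently large dimension satisfies $\ell_0\leq\ell_1\leq\dots\leq\ell_k$. The same is true for vertex-induced triangulations. The proof combines the Frobenius action on the local cohomology of face rings with alternating path arguments.
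\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to Y$ be a fibration of complex toric varieties, that is, a proper surjective toric map with connected fibers. We write $\Delta_Y$ for the fan of $Y$ and $V(\tau)$ for the orbit closure attached to $\tau\in\Delta_Y$. De Cataldo, Migliorini and Musta\c{t}\u{a} proved in \cite[Theorem~5.1]{dCMM} that
$$Rf_*(IC_X)\simeq\bigoplus_{\tau\in\Delta_Y}\bigoplus_{b\in\mathbf Z}IC_{V(\tau)}^{\oplus s_{\tau,b}}[-b].$$
Putting $d=\dim X-\dim V(\tau)$, they showed that $s_{\tau,b}=s_{\tau,-b}$, that $s_{\tau,b}=0$ when $b+d$ is odd, and that
\begin{equation}\label{HL}
s_{\tau,b}\geq s_{\tau,b+2}\qquad(b\geq0)
\end{equation}
\emph{if $f$ is projective}. This is the only assertion of their theorem that uses projectivity. Since the numbers $s_{\tau,b}$ are combinatorial invariants, one may ask whether the hypothesis is needed.

Suppose that $X$ and $Y$ are simplicial. For $\tau=\{0\}$ the hypothesis can be dropped, by the $g$-theorem for spheres \cite{Adi,PP}. Our main result treats arbitrary cones. Number the inequalities \eqref{HL} from the outside in, so that the $k$-th one has $b=d-2k$. Then each of them holds in all but finitely many dimensions.

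\begin{thmA}
For every $k\geq1$ there is an integer $d_0(k)$ with the following property. Let $f\colon X\to Y$ be any fibration between simplicial toric varieties, and let $\tau\in\Delta_Y$ be such that $d=\dim X-\dim V(\tau)\geq d_0(k)$. Then
$$s_{\tau,b}\geq s_{\tau,b+2}\quad\text{for all }b\geq d-2k.$$
\end{thmA}

When $f$ is birational, the numbers $\ell_i=s_{\tau,2i-d}$ form Stanley's local $h$-vector of the triangulation of $\tau$ given by the fan of $X$. Stanley proved that this vector is unimodal for regular triangulations, and conjectured the same for all quasi-geometric ones \cite[Theorem~5.2 and Conjecture~5.4]{Sta}. Athanasiadis disproved the conjecture and asked whether it holds for \emph{vertex-induced} triangulations \cite[Question~3.5]{Ath}. These are the topological triangulations in which every face of the simplex is triangulated by an induced subcomplex, and they include all geometric triangulations. Larson and Stapledon proved that $\ell_1\leq\ell_2$ in this setting when $d\geq3$ \cite[Theorem~1.3]{LS}. We obtain every one of the inequalities in large dimension.

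\begin{thmB}
For $d\geq d_0(k)$, the local $h$-vector of every vertex-induced triangulation of a $(d-1)$-dimensional simplex satisfies $\ell_0\leq\ell_1\leq\dots\leq\ell_k$.
\end{thmB}

Both theorems follow from one algebraic statement. In Section~2 we encode either situation by a simplicial complex that we call a \emph{corner} of rank $d$. A corner has a local face module $L$, defined over a field of rational functions of characteristic $2$, with Hilbert function $(\ell_i)$.

\begin{thmC}
For every $k\geq0$ and every corner whose rank $d$ is sufficiently large in terms of $k$, multiplication by a generic linear form maps $L_{d-k-1}$ onto $L_{d-k}$.
\end{thmC}

We do not settle the whole question. The inequalities near $b=0$ remain open, and we do not treat non-simplicial varieties. Moreover, the last step of the proof is a compactness argument, and we give no estimate for $d_0(k)$. Some lower bound on $d$ is necessary in Theorem~C: the threshold grows at least quadratically (see Remark~\ref{limit}).

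The use of characteristic $2$ and of generic coefficients is due to Papadakis and Petrotou \cite{PP}; see also \cite{KX}, and \cite{AKOPP} for a treatment in terms of Frobenius. Larson and Stapledon applied this method to local face modules. As they explain, it only detects monomials that satisfy the condition in Hall's marriage theorem. Our task is to reach such a monomial starting from an arbitrary one. The obstruction that makes this possible, Proposition~\ref{growth}, was suggested by the computation of van Kampen obstructions in \cite{ADOS}. For other extensions of Stanley's theorem, which keep the projectivity assumption, see \cite{KS,Kar}.

In Section~2 we reduce Theorems~A and~B to Theorem~C. Section~3 contains the facts about Frobenius that we need, and in Section~4 we turn them into operations on matchings. In Section~5 we show that a counterexample to Theorem~C involves neither high powers of a variable nor long alternating paths. In Section~6 we prove that this is impossible in large rank.

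\section{Toric fibrations and local face modules}

We refer to \cite[Chapter~5]{BH} for standard facts about face rings. By a \emph{sphere} we mean a simplicial homology sphere over $\mathbf F_2$; in particular, the links in a sphere are spheres.

\subsection*{Corners}
Let $\Gamma$ be a finite simplicial complex and let $V=\{1,\dots,m\}$. Suppose that each vertex $v$ of $\Gamma$ is given a subset $\car(v)\subseteq V$, its \emph{carrier}. We say that $v$ \emph{touches} $i\in V$ if $i\in\car(v)$, and that $v$ touches $T\subseteq V$ if it touches some element of $T$. For $S\subseteq V$, let $\Gamma_S$ be the subcomplex induced on the vertices with carrier contained in $S$. Using new vertices $z_1,\dots,z_m$, we put
$$\hG_S=\bigl\{G\cup\{z_i\mid i\in T\}\ \bigm|\ T\subseteq S,\ G\in\Gamma_{S\smallsetminus T}\bigr\},\qquad \hG=\hG_V.$$
We call $\Gamma$ a \emph{corner of rank} $d=m+r$ if $\hG$ is a sphere of dimension $d-1$.

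In this case $\hG_S$, being the link of $\{z_i\mid i\notin S\}$, is a sphere of dimension $|S|+r-1$. Thus $\Gamma_S$ is again a corner. Every link in $\Gamma_S$ is obtained from the corresponding link in $\hG_S$ by deleting the vertices of a face, so it is either that sphere or acyclic. By Reisner's criterion, $\Gamma_S$ is Cohen--Macaulay of dimension $|S|+r-1$ in characteristic $2$. We define
\begin{equation}\label{localh}
\sum_i\ell_it^i=\sum_{S\subseteq V}(-1)^{m-|S|}h(\Gamma_S;t).
\end{equation}

A vertex-induced triangulation of the simplex on $V$ is a corner with $r=0$, since $\hG$ is then a topological subdivision of the boundary of a cross-polytope. In this case \eqref{localh} is the definition of the local $h$-vector.

Now let $f$ and $\tau$ be as in Theorem~A. Let $V$ index the rays of $\tau$ and let $r=\dim X-\dim Y$. The cones of $\Delta_X$ that map into $\tau$ form a simplicial fan with support $\mathbf R_{\geq0}^m\times\mathbf R^r$. Let $\Gamma$ be the corresponding complex, and let $\car(v)$ be the set of those $i\in V$ for which the $i$-th coordinate is positive on the ray $v$. If $z_i$ is the ray spanned by $-e_i$, then $\hG$ is the complex of a complete simplicial fan. Hence $\Gamma$ is a corner of rank $d$.

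By \cite[Theorem~6.1]{dCMM}, the number $s_{\tau,2i-d}$ is the coefficient of $t^i$ in
$$\sum_{S\subseteq V}(-1)^{m-|S|}\sum_G(t-1)^{|S|+r-|G|},$$
where $G$ runs over the interior faces of $\Gamma_S$. The inner sum equals $h(\Gamma_S;t)$, by the Dehn--Sommerville relations for balls and spheres. Therefore
\begin{equation}\label{mult}
s_{\tau,2i-d}=\ell_i.
\end{equation}

\subsection*{The local face module}
Given a corner $\Gamma$, we consider the linear forms
$$\theta_i=\sum_{v\text{ touches }i}a_{i,v}x_v\quad(i\in V),\qquad \eta_j=\sum_v a'_{j,v}x_v\quad(0\leq j\leq r).$$
The coefficients are independent indeterminates, and $\kk$ is the field that they generate over $\mathbf F_2$. Every face $G$ satisfies $|G|\leq r+|\bigcup_{v\in G}\car(v)|$. Hall's theorem thus implies that $\eta_1,\dots,\eta_r$ and the $\theta_i$ with $i\in S$ form a system of parameters, hence a regular sequence, for $\kk[\Gamma_S]$. The remaining $\theta_i$ vanish in $\kk[\Gamma_S]$.

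A monomial is \emph{interior} if every $i\in V$ is touched by one of its vertices. Let $I\subseteq\kk[\Gamma]$ be the ideal spanned by the interior monomials. The \emph{local face module} $L$ is the image of $I$ in
$$\kk[\Gamma]/(\eta_1,\dots,\eta_r,\theta_1,\dots,\theta_m).$$
The generic linear form in Theorem~C is $\eta_0$. For $r=0$ the next result is \cite[Theorem~4.6]{Sta}, and we follow the proof given there.

\begin{pr}\label{hilbert}
We have $\dim_\kk L_i=\ell_i$ for every $i$.
\end{pr}

\begin{proof}
Consider the complex with $\bigoplus_{|S|=m-p}\kk[\Gamma_S]$ in degree $p$, whose differentials are the signed restriction maps. Looking at one monomial at a time, we see that its only cohomology is $I$, in degree $0$. We divide successively by $\eta_1,\dots,\eta_r,\theta_1,\dots,\theta_m$. We claim that at each stage the cohomology is concentrated in degree $0$, where it is the image of $I$.

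We argue by induction on $m$ and on the stage. Let $D$ be the current complex, $\lambda$ the next form, and $D'$ the kernel of $\lambda$ on $D$. If $\lambda=\eta_j$, then $D'=0$. If $\lambda=\theta_j$, then $D'$ consists of the summands with $j\notin S$. It is thus a complex of the same kind for $\Gamma_{V\smallsetminus\{j\}}$, shifted by one, and it has cohomology only in degree $1$. In both cases $\lambda D\simeq D/D'$ has no cohomology in positive degrees. Hence neither has $D/\lambda D$, and $H^0(D)\to H^0(D/\lambda D)$ is onto. This proves the claim. The proposition follows by taking Euler characteristics at the last stage.
\end{proof}

Theorem~C therefore gives $\ell_{d-k-1}\geq\ell_{d-k}$ for large $d$. Theorem~A follows by \eqref{mult}, and Theorem~B follows by the symmetry $\ell_i=\ell_{d-i}$ of local $h$-vectors \cite{Sta}. The rest of the paper proves Theorem~C.

\section{Frobenius and annihilators}

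Let $P$ be a polynomial ring over $\kk$ whose variables $x_v$ are indexed by vertices, and let $\mm$ be the ideal that they generate. For a set $F$ of vertices we write $x^F=\prod_{v\in F}x_v$. A \emph{functional} is a linear map $w\colon P\to\kk$ that vanishes on all but finitely many monomials. Functionals form a $P$-module, with $(gw)(g')=w(gg')$. We say that $w$ is \emph{supported on} $\Gamma$ if it factors through $\kk[\Gamma]$, and that it has \emph{degree} $e$ if it vanishes on all monomials of other degrees.

If $q$ is a power of $2$, we define $w^{[q]}$ by $w^{[q]}(\mu^q)=w(\mu)^q$ for every monomial $\mu$, with value $0$ on the monomials that are not $q$-th powers. We have
$$(gw)^{[q]}=g^qw^{[q]}\quad\text{for all }g\in P.$$

The first lemma says that there is no cancellation when our generic forms act on $w^{[q]}$.

\begin{lm}\label{generic}
Let $g$ be a product of distinct forms among the $\theta_i$ and the $\eta_j$, let $\mu$ be a monomial occurring in $g$, and let $\nu$ be any monomial. If $w^{[q]}(\mu^{q-1}\nu)\neq0$, then $w^{[q]}(g^{q-1}\nu)\neq0$.
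\end{lm}

\begin{proof}
Expand $g^{q-1}$ over $\mathbf F_2$ as a polynomial in the indeterminates $a,a'$ and $x$. In each term, the monomial in $a,a'$ has all exponents less than $q$, and it determines the monomial in $x$. Distinct monomials in $a,a'$ with exponents less than $q$ are linearly independent over $\kk^q$, while the values of $w^{[q]}$ on monomials lie in $\kk^q$. The assertion follows, since $\mu^{q-1}$ appears in one of the terms.
\end{proof}

The next proposition is the form of the method of \cite{PP} that we use. It is important that the polynomials $f_j$ are arbitrary.

\begin{pr}\label{frobenius}
Let $\Sigma$ be a sphere of dimension $n-1$ whose vertices index some of the variables of $P$, and let $K$ be a face of $\Sigma$. Let $w$ be a functional such that every monomial $\mu$ divisible by $x^K$ with $w(\mu)\neq0$ is supported on a face of $\Sigma$. If $f_0,\dots,f_n\in\mm$ annihilate $x^Kw$, then
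$$f_0f_1\cdots f_n\,x^Kw^{[2]}=0.$$
\end{pr}

\begin{proof}
Let $\Lambda$ be the face ring of the closed star of $K$. It is a polynomial ring over the face ring of the link of $K$. Hence it is Gorenstein of dimension $n$, and its multigraded canonical module is $x^K\Lambda$. By local duality, $H^n_\mm(\Lambda)$ is the graded dual of $x^K\Lambda$.

This identification is defined over $\mathbf F_2$, and the multigraded pieces have dimension at most one. The Frobenius action on $H^n_\mm(\Lambda)$ doubles multidegrees, and it is injective because face rings are Frobenius split. It is therefore given by $\xi\mapsto\xi^{[2]}$.

By hypothesis, the restriction of $w$ to the ideal $(x^K)$ is an element $\xi\in H^n_\mm(\Lambda)$ annihilated by all $f_j$. We need to show that $f_0\cdots f_n\xi^{[2]}=0$. Choose $M\geq 1$ such that $\mm^M$ annihilates $\xi$ and $\xi^{[2]}$. By prime avoidance, we may add elements of $\mm^M$ to $f_1,\dots,f_n$ so that they become a system of parameters of $\Lambda_\mm$. Since this ring is Cohen--Macaulay, $\xi$ is then the \v{C}ech class of $g/(f_1\cdots f_n)$ for some $g\in\Lambda_\mm$. Hence $\xi^{[2]}$ is the class of $g^2/(f_1\cdots f_n)^2$, and
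$$f_0f_1\cdots f_n\,\xi^{[2]}=gf_0\,\xi=0.\qedhere$$
\end{proof}

\section{Matchings}

\subsection*{The digraph of a matching}
We say that a monomial $\mu$ is \emph{matched onto} $R\subseteq V$ if it is written as $\mu=\prod_{i\in R}x_{v(i)}$, where $v(i)$ touches $i$. The vertices $v(i)$ need not be distinct. The elements of $V\smallsetminus R$ are the \emph{holes} of the matching. A face $F$ is matched if $x^F$ is.

A matching defines a directed graph on $V$, with an edge $i\to j$ whenever $j\in R\smallsetminus\{i\}$ and $v(j)$ touches $i$. No edge ends at a hole. Paths are always directed and without repeated nodes, and the length of a path is its number of edges. If $i_0\to\dots\to i_p$ is a path starting at a hole, we may \emph{shift} along it: assigning $v(i_l)$ to $i_{l-1}$ for $1\leq l\leq p$ gives another matching of $\mu$, in which the hole $i_0$ is replaced by $i_p$.

A set $T\subseteq V$ is \emph{closed} if no edge leaves it. In this case $v(j)$ touches $T$ if and only if $j\in T$. Suppose that $T$ is closed, and let $v$ be a vertex of $\mu$ touching $T$. Then some linear combination of the $\theta_i$ with $i\in T$ has the form
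\begin{equation}\label{elim}
x_v+\sum_{v'}c_{v'}x_{v'},\qquad\text{where each $v'$ touches $T$ and $x_{v'}\nmid\mu$.}
\end{equation}
Indeed, the distinct vertices of $\mu$ that touch $T$ are matched to distinct elements of $T$. The corresponding columns of the coefficient matrix of $(\theta_i)_{i\in T}$ are therefore linearly independent.

For a set $C$ of holes, we denote by $\overline C$ the closed set of all nodes reachable from $C$, including those of $C$. Its only holes are the elements of $C$.

\begin{lm}\label{exchange}
Let $w$ be a functional supported on $\Gamma$ and annihilated by all $\theta_i$, and let $\mu$ be a monomial matched onto $R$.
\begin{enumerate}
\item[i)] Let $C$ be a set of holes. If $x_v\mu w\neq0$ for some $v$ touching $\overline C$, then there is such a $v$ with $x_v\nmid\mu$. Moreover, $x_v\mu$ can be matched onto $R\cup\{i\}$ for some $i\in C$, without changing the matching outside $\overline C$.
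\item[ii)] If $\mu w\neq0$, then there is a face $F$ that is matched onto $R$, contains all vertices of $\mu$, and satisfies $x^Fw\neq0$.
\end{enumerate}
\end{lm}

\begin{proof}
The first assertion in i) follows from \eqref{elim}. For the second one, shift along a path from $C$ to a node touched by $v$, and assign $v$ to that node.

For ii), suppose that $v(i)$ occurs more than once in $\mu$, and apply i) to $\mu/x_{v(i)}$ with $C=\{i\}$. This replaces one copy of $v(i)$ by a new vertex, and the result is again matched onto $R$. Repeating this, we reach a squarefree monomial $x^F$ with $x^Fw\neq0$. In particular, $F$ is a face.
\end{proof}

\subsection*{An obstruction to having many closed sets}
If a face $F$ is matched onto $R$ and $A\subseteq R$, we write $F_A=\{v(i)\mid i\in A\}$.

\begin{pr}\label{growth}
Let $F$ be a face matched onto $R$. Let $w$ be a functional of degree $|R|$, supported on $\Gamma$ and annihilated by all $\theta_i$, with $w(x^F)\neq0$. Suppose that $A_1,\dots,A_N$ are disjoint nonempty closed subsets of $R$, where $N=d+1-|R|$, and put $K=F\smallsetminus\bigcup_\alpha F_{A_\alpha}$.

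Then there are an index $\alpha$, a vertex $v\notin F$ touching $A_\alpha$, and a monomial $\mu$ matched onto $R$, such that $w(\mu)\neq0$ and $\mu$ is divisible by $x^Kx^{F_{A_\alpha}}x_v$.
\end{pr}

\begin{proof}
Suppose that this is not the case. Put $g_\alpha=x^{F_{A_\alpha}}$ and $\theta_R=\prod_{i\in R}\theta_i$. Choose a power $q>|R|$ of $2$, and let
$$w'=\theta_R^{\,q-1}w^{[q]}.$$
For $i\in R$ we have $\theta_iw'=0$, since $\theta_i^qw^{[q]}=(\theta_iw)^{[q]}=0$.

If $w'(\nu)\neq0$ for a monomial $\nu$, then there is a monomial $\mu$ with $w(\mu)\neq0$ such that $\mu^q/\nu$ occurs in $\theta_R^{\,q-1}$. For $T\subseteq R$, the number of factors of $\mu$ that touch $T$ is then at least $(1-1/q)|T|$, hence at least $|T|$. By Hall's theorem, $\mu$ can be matched onto $R$. Every vertex of $\nu$ is a vertex of $\mu$. It follows that $w'$ is supported on $\Gamma$ and, by our assumption, that
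\begin{equation}\label{flat}
x_v\,g_\alpha x^Kw'=0
\end{equation}
for every $v\notin F$ touching $A_\alpha$. By \eqref{elim}, applied to the closed set $A_\alpha$, this holds for every $v$ touching $A_\alpha$. In particular, $g_\alpha^2x^Kw'=0$.

Choose $i_\alpha\in A_\alpha$, and let $t_\alpha$ be the variable of the vertex $z_{i_\alpha}$ of $\hG$. We extend $w'$ to a functional $\widetilde w$ in the variables $x_v$ and $t_\alpha$, by putting
$$\widetilde w\Bigl(\nu\prod_{\alpha\in B}t_\alpha\Bigr)=w'\Bigl(\nu\prod_{\alpha\in B}g_\alpha\Bigr)$$
for every $B\subseteq\{1,\dots,N\}$ and every monomial $\nu$ in the $x_v$, and by letting $\widetilde w$ vanish on the multiples of each $t_\alpha^2$. By \eqref{flat}, a multiple of $x^K$ on which $\widetilde w$ is nonzero cannot involve both $t_\alpha$ and a vertex touching $i_\alpha$. Such a monomial is therefore supported on a face of $\hG$.

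The functional $x^K\widetilde w$ is annihilated by the $\theta_i$ with $i\in R$. Since $g_\alpha^2x^Kw'=0$, it is also annihilated by each $t_\alpha-g_\alpha$. These are $d+1$ polynomials, so Proposition~\ref{frobenius} gives
$$\widetilde w^{[2]}\Bigl(x^K\theta_R\prod_\alpha(t_\alpha-g_\alpha)\Bigr)=0.$$
The terms involving some $t_\alpha$ are not squares and contribute nothing. We conclude that
$$0=(w')^{[2]}(\theta_Rx^F)=w^{[2q]}(\theta_R^{\,2q-1}x^F).$$
This contradicts Lemma~\ref{generic}, since $x^F$ occurs in $\theta_R$ and $w(x^F)\neq0$.
\end{proof}

\section{High powers and long paths}

In this section we assume that $\eta_0\colon L_{e-1}\to L_e$ is not onto, where $e=d-k$. There is then a functional $u$ of degree $e$, supported on $\Gamma$, with the following properties:
\begin{enumerate}
\item[a)] $u$ is annihilated by $\theta_1,\dots,\theta_m,\eta_1,\dots,\eta_r$.
\item[b)] $\eta_0\mu u=0$ for every interior monomial $\mu$.
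\item[c)] $u(\mu)\neq0$ for some interior monomial $\mu$.
\end{enumerate}

\subsection*{Filling holes}
Given a monomial $y$, we say that a matched face $F$ is \emph{live for} $y$ if $yx^F$ is interior and $yx^Fu\neq0$.

\begin{lm}\label{fill}
Let $F$ be live for $y$, let $C$ be a set of holes, and put $S=V\smallsetminus\overline C$. Let $K$ be the set of vertices of $F$ matched to elements of $S$. Suppose that there is a monomial $\nu$ with $u(yx^F\nu)\neq0$ such that $x^K\nu^2$ is the product of a monomial matched onto $S$ and a monomial of degree at least $r+1$.

Then $C\neq\emptyset$, and we can add a vertex to $F$ so that it remains live for $y$, one hole in $C$ is filled, no new hole appears, and the matching on $S$ is unchanged.
\end{lm}

\begin{proof}
By Lemma~\ref{exchange}, it is enough to find a vertex $v$ touching $\overline C$ with $x_vyx^Fu\neq0$. Suppose that there is none, and put $w=yx^{F\smallsetminus K}u$. No vertex of $K$ touches $\overline C$, so every multiple of $x^K$ on which $w$ is nonzero is supported on a face of $\Gamma_S$.

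By a) and b), the functional $x^Kw$ is annihilated by each of the $|S|+r+1$ factors of
$$g=\eta_0\cdots\eta_r\prod_{i\in S}\theta_i.$$
Proposition~\ref{frobenius}, applied to $\hG_S$, gives $gx^Kw^{[2]}=0$. On the other hand, we can write $x^K\nu^2=\mu_1\mu_2$, with $\mu_1$ occurring in $g$. Since
$$w^{[2]}(\mu_1x^K\mu_2)=w(x^K\nu)^2\neq0,$$
Lemma~\ref{generic} gives $w^{[2]}(gx^K\mu_2)\neq0$, a contradiction.
\end{proof}

If $C$ is the set of all holes, then $x^K$ is itself matched onto $S$, and the lemma applies whenever $2\deg\nu\geq r+1$. Hence every face that is live for $y$ can be enlarged, staying live and acquiring no new holes, until
\begin{equation}\label{full}
e-\deg y-|F|\leq r/2.
\end{equation}

\subsection*{Frames}
A \emph{frame} is a pair $(y,R)$, consisting of a monomial $y$ and a subset $R\subseteq V$, such that $\deg y+|R|=e$ and every element of $V\smallsetminus R$ is touched by a vertex of $y$. Its \emph{defect} is
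$$c=d-|R|=k+\deg y.$$
Note that $r\leq c$ and $|V\smallsetminus R|\leq c$. A monomial $\mu$ is \emph{admissible} for the frame if it is matched onto $R$ and $u(y\mu)\neq0$. By Lemma~\ref{exchange}, the vertices of an admissible monomial lie in an admissible face. By the digraph of an admissible face we mean the part induced on $R$.

Given an admissible monomial $\prod_{i\in R}x_{v(i)}$ and a subset $D\subseteq R$, put $y'=\prod_{i\in D}x_{v(i)}$. Then $(yy',R\smallsetminus D)$ is a frame of defect $c+|D|$, which we call \emph{derived} from $(y,R)$. If $\mu'$ is admissible for the derived frame, then $y'\mu'$ is admissible for $(y,R)$. In particular, being derived is a transitive relation. Deleting nodes from the digraph of an admissible face amounts to passing to a derived frame.

\begin{lm}\label{start}
There is a frame of defect at most $2k$ that has an admissible face.
\end{lm}

\begin{proof}
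By c), there is a minimal interior monomial $x^G$ with $x^Gu\neq0$. Each vertex of $G$ touches an element of $V$ that no other vertex of $G$ touches. Hence $G$ can be matched, and it is live for $1$. Enlarge it to a face $F$ satisfying \eqref{full}, and choose a monomial $\nu$ with $u(x^F\nu)\neq0$. Then $\deg\nu\leq r/2$, and $F$ has $k-r+\deg\nu$ holes.

For every hole, choose a vertex of $F$ touching it. Let $y$ be the product of $\nu$ and the variables of the distinct chosen vertices. The remaining vertices of $F$ form an admissible face for a frame $(y,R)$, and $\deg y\leq k-r+2\deg\nu\leq k$.
\end{proof}

The next two propositions have similar proofs. A high power, or a long path, provides room for new holes. We use this room to fill the old holes one at a time, until Lemma~\ref{fill} gives a contradiction.

\begin{pr}\label{power}
There is an integer $N_1(c)$ such that, for a frame of defect at most $c$, no admissible monomial is divisible by the $N_1(c)$-th power of a variable.
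\end{pr}

\begin{proof}
We may assume that the frame $(y,R)$ has defect exactly $c$. Fix a vertex $v$. For $j\geq1$, let $\beta(j)$ be the least number of holes outside $\car(v)$ of a matched face that is live for $yx_v^j$, with $\beta(j)=\infty$ if there is no such face. If an admissible monomial $\mu$ is divisible by $x_v^j$, then $\beta(j)\leq c$, as we see by applying Lemma~\ref{exchange}~ii) to $\mu/x_v^j$ and $yx_v^ju$.

We claim that if $j'\geq1$, $j=2j'+2c+1$, and $\beta(j)<\infty$, then $\beta(j')<\beta(j)$. Since $\beta\geq0$, applying this $c+1$ times proves the proposition.

Let $F$ attain $\beta(j)$. After enlarging $F$ as in \eqref{full}, we may assume that it has at most $j+c$ holes. Let $C$ be the set of holes outside $\car(v)$. The set $\overline C$ does not meet $\car(v)$, since otherwise a shift would move a hole of $C$ into $\car(v)$. With $S$ and $K$ as in Lemma~\ref{fill}, all holes in $S$ are touched by $v$. Moreover,
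$$2(j-j')=j+2c+1\geq(j+c)+(r+1).$$
Hence $x^Kx_v^{2(j-j')}$ is the product of a monomial matched onto $S$ and a monomial of degree at least $r+1$. Choose a monomial $\nu_0$ with $u(yx_v^jx^F\nu_0)\neq0$. The face $F$ is live for $yx_v^{j'}$, and Lemma~\ref{fill} applies with $\nu=x_v^{j-j'}\nu_0$. It fills a hole in $C$, so $\beta(j')<\beta(j)$.
\end{proof}

\begin{pr}\label{path}
There is an integer $N_2(c)$ such that, for a frame of defect at most $c$, every path in the digraph of an admissible face has at most $N_2(c)$ nodes.
\end{pr}

\begin{proof}
Fix the frame $(y,R)$. A \emph{configuration of type} $(\beta,a)$ is a matched face $F$, live for $y$, with a partition $C\sqcup E$ of its holes such that $|C|\leq\beta$, the set $E$ is nonempty, and the elements of $E$ are the starting points of disjoint paths of length $a$. An admissible face with a path $i_0\to\dots\to i_a$, where $a\geq1$, gives a configuration of type $(c,a)$: remove the vertex $v(i_0)$, and take $C=V\smallsetminus R$ and $E=\{i_0\}$.

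Given $a'\geq1$, put $p=(c+3)(a'+1)$ and $a=2p(p+1)$. We claim that a configuration of type $(\beta,a)$ has $C\neq\emptyset$ and gives rise to a configuration of type $(\beta-1,a')$. Applying this $c+1$ times proves the proposition.

First shift each hole of $E$ to the midpoint of its path. The edges of the first half are thereby reversed. Each hole of $E$ is now the starting point of two paths of length $p(p+1)$, which we call its \emph{arms}. The \emph{stem} of an arm consists of its first $p$ nodes after the hole. We distinguish two cases.

\smallskip
\emph{Case 1: $\overline C$ meets a stem.} Let $Q$ be a shortest path from $C$ to the union of the stems, and let $Q'$ be the arm on which it ends. We construct a path of length at least $p$ that starts in $C$ and avoids all stems, except possibly that of $Q'$.

If $Q$ has length greater than $p$, we take its first $p$ edges. Otherwise $Q$ has at most $p$ nodes on $Q'$, one of which lies in the stem. Since $Q'$ has length $p(p+1)$, one of these nodes is followed on $Q'$ by $p$ nodes that are not in $Q$. We follow $Q$ up to that node, and then follow $Q'$ for $p$ steps.

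Move the starting point of the new path from $C$ to $E$. Every old hole of $E$ has an arm different from $Q'$, and we use the stem of that arm as its path. This is a configuration of type $(\beta-1,p)$, and $p\geq a'$.

\smallskip
\emph{Case 2: $\overline C$ meets no stem.} For each hole $i_0\in E$, choose one of its stems $i_1,\dots,i_p$, and remove from $F$ the $r+2$ vertices matched to the nodes $i_{l(a'+1)}$ with $1\leq l\leq r+2$. Let $G$ be the set of removed vertices and let $F'=F\smallsetminus G$.

The holes of $F'$ outside $C$ are starting points of disjoint paths of length $a'$, all contained in $S=V\smallsetminus\overline C$. No vertex of $G$ touches $\overline C$. It follows that $\overline C$ is unchanged and that $yx^{F'}$ is still interior. Thus $F'$ is live for $y$.

Let $K$ be the set of vertices of $F'$ matched to elements of $S$. The monomial $x^Kx^G$ is matched onto $S\smallsetminus E$. For each $i_0\in E$, shift along $i_0\to\dots\to i_{a'+1}$, and assign to $i_{a'+1}$ a second copy of the vertex previously matched to it. This shows that $x^K(x^G)^2$ is the product of a monomial matched onto $S$ and a monomial of degree $(r+1)|E|\geq r+1$.

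Choose a monomial $\nu_0$ with $u(yx^F\nu_0)\neq0$, and apply Lemma~\ref{fill} to $F'$ with $\nu=x^G\nu_0$. We conclude that $C\neq\emptyset$, and we fill a hole in $C$ without changing the matching on $S$. The result is a configuration of type $(\beta-1,a')$.
\end{proof}

\section{The proof of Theorem C}

Suppose that the theorem fails for some $k$. Then there is a sequence of corners with $d\to\infty$, each having a functional $u$ as in Section~5. For each of them we fix a frame as in Lemma~\ref{start}, which we call the \emph{initial frame}.

All objects below depend on the term of the sequence, and we pass to subsequences freely. The word \emph{bounded} means bounded along the sequence, and \emph{many} means a number that tends to infinity. A \emph{component} of a digraph is a strongly connected component.

We say that an integer $h\geq1$ is \emph{attained} if, along some subsequence, there are frames of bounded defect derived from the initial ones, and admissible faces whose digraphs contain many disjoint paths, each meeting at least $h$ components. The integer $1$ is attained, since the initial frames have $|R|\geq d-2k$. We will show that there is a largest attained integer $h$, and then that $h+1$ is attained.

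\subsection*{Step 1: there is a largest attained integer}
Let $(y,R)$ be the initial frame. Suppose that $h$ is attained by a face $F'$ that is admissible for $(yy',R\smallsetminus D)$, with $|D|$ bounded. The monomial $y'x^{F'}$ is admissible for $(y,R)$, so $F'$ is contained in a face $F$ admissible for $(y,R)$.

The matching of $F'$ is a partial matching between $F$ and $R$. Since a perfect matching exists, we obtain one by switching along $|D|$ disjoint augmenting paths. The elements of $R$ on each augmenting path form a path in the resulting digraph of $F$. By Proposition~\ref{path}, at most $|D|\,N_2(2k)$ elements of $R$ are involved. All the other elements keep their vertices, so one of the many disjoint paths for $F'$ is also a path for $F$. Therefore $h\leq N_2(2k)$.

\smallskip
From now on, let $h$ be the largest attained integer, and fix frames, faces and paths attaining it. By Proposition~\ref{path}, all paths in these digraphs have bounded length. We may delete a bounded set of nodes, by passing to derived frames, and discard the chosen paths that meet this set. Many chosen paths remain, and each of them still meets at least $h$ components.

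\subsection*{Step 2: we may assume that the paths end in distinct closed components}
Choose a depth-first search forest of the digraph. Its depth is bounded. Recall that every strongly connected set of nodes contains an ancestor of all its elements, namely the one visited first; here a node counts as its own ancestor.

Consider the ancestors of the endpoints of the chosen paths. After passing to a subsequence, there is a depth $l$ at which there are many such ancestors, while those of smaller depth form a bounded set. Delete this bounded set. Two endpoints with different ancestors at depth $l$ now lie in different components. After discarding some paths, we thus have many paths that end in distinct components.

Next, choose a maximal family of disjoint paths that each meet at least $h+1$ components. Since $h+1$ is not attained, this family is bounded, and so is the set $D$ of its nodes. Discard the chosen paths that meet $D$, and those whose last component meets $D$.

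Let $A$ be the last component of a remaining path, and suppose that there is an edge $i\to j$ with $i\in A$ and $j\notin A\cup D$. Follow the path until it enters $A$, continue inside $A$ to $i$, and end at $j$. This gives a path that meets at least $h+1$ components and avoids $D$, contrary to the maximality of the family. Hence $A$ is closed once we delete $D$.

\smallskip
We denote the resulting frame by $(y,R)$, its defect by $c$, and the admissible face by $F$. We have many chosen paths, indexed by $\alpha\in B$, which end in distinct closed components $A_\alpha$. Put
$$\Omega=\bigcup_{\alpha\in B}A_\alpha,\qquad F_\alpha=F_{A_\alpha},\qquad K=F_{R\smallsetminus\Omega}.$$
No vertex of $K$ touches $\Omega$, and no vertex of $F_\alpha$ touches $\Omega\smallsetminus A_\alpha$. By counting, we obtain the following property.
\begin{enumerate}
\item[$(*)$] If an admissible monomial is divisible by $x^K$, then each of its matchings takes this factor onto $R\smallsetminus\Omega$. If it is also divisible by $x^{F_\alpha}$, then each of its matchings takes that factor onto $A_\alpha$.
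\end{enumerate}

\subsection*{Step 3: new vertices touch many of the components}
We claim that for every $n\geq0$, if $|B|$ is large enough in terms of $n$ and $c$, there is an admissible monomial $\mu_n$ divisible by
$$x^K\cdot\prod_{\alpha\in B_n}x^{F_\alpha}\cdot\prod_{j=1}^n\bigl(x^{F_{\alpha_j}}x_{v_j}\bigr).$$
Here $B_n\subseteq B$ satisfies $|B\smallsetminus B_n|\leq n(c+n)$, the $\alpha_j$ are distinct elements of $B\smallsetminus B_n$, and $v_j\notin F$ is a vertex touching $A_{\alpha_j}$. The $v_j$ are not required to be distinct.

We start with $\mu_0=x^F$ and $B_0=B$. Given $\mu_n$, put $y'=x_{v_1}\cdots x_{v_n}$ and consider the corresponding derived frame $(yy',R')$, of defect $c+n$. By $(*)$, the set $R'$ contains $A_\alpha$ for all $\alpha\in B_n$. Let $F'$ be a face that is admissible for the derived frame and contains all vertices of $\mu_n/y'$.

Suppose first that for some $\alpha\in B_n$, a vertex $v\in F'\smallsetminus F_\alpha$ touches $A_\alpha$. Then $v\notin F$, and we take
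$$\mu_{n+1}=y'x^{F'},\quad \alpha_{n+1}=\alpha,\quad v_{n+1}=v,\quad B_{n+1}=B_n\smallsetminus\{\alpha\}.$$

Otherwise, for every $\alpha\in B_n$, the vertices of $F'$ touching $A_\alpha$ are exactly those of $F_\alpha$. They are therefore matched onto $A_\alpha$, and $A_\alpha$ is closed for $F'$. We apply Proposition~\ref{growth} to the functional $yy'u$, the face $F'$, and $c+n+1$ of these closed sets. We obtain an index $\alpha_{n+1}$, a vertex $v_{n+1}$, and a monomial $\mu$ admissible for the derived frame. Again $v_{n+1}\notin F$, since it touches $A_{\alpha_{n+1}}$ and is not in $F_{\alpha_{n+1}}$. We put $\mu_{n+1}=y'\mu$, and we obtain $B_{n+1}$ by removing from $B_n$ the $c+n+1$ indices that we used. This proves the claim.

\subsection*{Step 4: the integer $h+1$ is attained}
Since $c$ is bounded and $|B|\to\infty$, we may let $n$ tend to infinity along the sequence. By Proposition~\ref{power}, at least $n/N_1(c)$ of the vertices $v_1,\dots,v_n$ are distinct. We keep one index $j$ for each distinct vertex.

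Let $F^*$ be an admissible face containing all vertices of $\mu_n$. By $(*)$, we may choose its matching so that it agrees with that of $F$ on $K$ and on each $F_{\alpha_j}$. The vertices $v_j$ are then matched to distinct nodes $i_j\in\Omega$, which lie outside all the sets $A_{\alpha_1},\dots,A_{\alpha_n}$.

In the digraph of $F^*$ the set $\Omega$ is still closed, so the components outside $\Omega$ are the same as for $F$. Each $A_{\alpha_j}$ is still strongly connected, and no edge enters it from the rest of $\Omega$. It is therefore still a component.

Follow the chosen path indexed by $\alpha_j$ until it first enters $\Omega$; it does so in $A_{\alpha_j}$. Continue inside $A_{\alpha_j}$ to a node touched by $v_j$, and end with the edge from this node to $i_j$. The paths obtained in this way are disjoint, there are many of them, and each meets at least $h+1$ components. This contradicts the choice of $h$ and completes the proof of Theorem~C. \qed

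\begin{rmk}\label{limit}
Joins of the kind used in \cite{LS} show that Theorem~C cannot hold in all degrees above the middle. Let $a\geq2$ be a power of $2$, and let $\Gamma$ be the join of $a$ copies of the stellar subdivision, at an interior point, of a simplex with $a+1$ vertices. Then $d=a(a+1)$, and $L$ is $\kk[x_1,\dots,x_a]/(x_1^a,\dots,x_a^a)$, placed in degrees $a,\dots,d-a$. The $a$-th power of every linear form annihilates $L$, while $L_{d-a}\neq0$. Hence surjectivity onto $L_{d-k}$ fails for some $k<2a$. This triangulation is regular, so its local $h$-vector is nevertheless unimodal. Thus a proof of \eqref{HL} in a range of $k$ much larger than $\sqrt d$ would need something other than a Lefschetz element for $L$ in characteristic $2$.
\end{rmk}

\end{document}
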